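\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\MM}{\mathcal M}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\NN}{\mathcal N}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Decay laws for LCD and Navier--Stokes in $\R^3$]{Asymptotic Equivalence with the Linear Flow and Rapid Decay for the Liquid Crystal and Navier--Stokes Systems in $\R^3$}
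\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all decay laws of a nematic liquid crystal system near equilibrium in $\R^3$, and of Leray solutions of the Navier--Stokes equations. Every solution that does not eventually vanish is asymptotic in each $H^m$, with relative error tending to zero, to a solution of the linearized system. Every nonzero linear solution occurs in this way, whatever its rate. In particular, three-dimensional unforced Navier--Stokes flows can decay exponentially. Their data are dense in $L^2$ and can be taken in the Schwartz class. In contrast, nontrivial regular flows with compactly supported data obey an exact power law, whose exponent can be arbitrarily large.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the large time behavior in $\R^3$ of the Lin--Liu model of nematic liquid crystals (LCD),
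\begin{equation}\label{LCD}
\begin{split}
u_t+u\cdot\nabla u+\nabla\pi&=\Delta u-\dv(\nabla d\odot\nabla d),\\
d_t+u\cdot\nabla d&=\Delta d-\eta^{-2}(|d|^2-1)d,\\
\dv u&=0 .
\end{split}
\end{equation}
The unknowns are the velocity $u$, the pressure $\pi$ and the director $d\in\R^3$. We write $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$, and $\eta>0$ is the Ginzburg--Landau parameter. The data satisfy
\[
u_0\in L^2,\qquad \dv u_0=0,\qquad d_0-w_0\in H^1,
\]
where $w_0$ is a unit vector. For $d\equiv w_0$, system \eqref{LCD} is the Navier--Stokes system. The linearization of \eqref{LCD} at $(0,w_0)$ is
\begin{equation}\label{lin}
v_t=\Delta v,\quad \dv v=0,\qquad e_t=\Delta e-\gamma(e\cdot w_0)w_0,\qquad \gamma=2\eta^{-2}.
\end{equation}

The model is a simplification of the Ericksen--Leslie theory, and its existence theory goes back to \cite{LL}. Convergence to equilibrium in bounded domains was proved in \cite{Wu}. In the whole space, Dai and Schonbek \cite{DS}, improving on \cite{DQS}, showed for small integrable data that
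\[
\|D^mu(t)\|_{L^2}+\|D^m(d(t)-w_0)\|_{L^2}\le C_m(1+t)^{-\frac34-\frac m2}.
\]
These are the upper bounds that hold for \eqref{lin}. See \cite{GTY,HWW} for later bounds of this kind. They leave open the underlying question: are the decay rates of the nonlinear system the same as those of the linear one?

For the Navier--Stokes equations this question has a long history. By Schonbek \cite{S85,S91} and Wiegner \cite{Wi}, $\|u(t)\|_{L^2}$ follows $\|e^{t\Delta}u_0\|_{L^2}$ for algebraic rates slower than $t^{-5/4}$; see also \cite{B16}. At that rate the nonlinearity takes over, and faster decay requires cancellations in $\int_0^\infty\!\int u\otimes u$ \cite{MS}. Gallay and Wayne \cite{GW} described these cancellations by invariant manifolds. Brandolese \cite{B04} produced them by symmetry, reaching $t^{-13/4}$ with the icosahedral group. They can also be produced by an external force \cite{BO}. In even dimensions there are exponentially decaying flows whose nonlinear term is a gradient \cite{S91,SSS}. Whether a nonzero unforced flow in $\R^3$ can decay exponentially is a question raised by those examples and, to our knowledge, unanswered; see the survey \cite{BS} for background. In bounded domains, where the spectrum is discrete, the possible rates were found by Foias and Saut \cite{FS}.

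We show that the nonlinear and linear flows have exactly the same asymptotics, at every rate. The linear solution used for comparison does not have the same data. Instead, each frequency is matched at the time when it dominates the solution. We then find how fast a flow with localized data can decay.

The paper is arranged as follows. Section 2 collects preliminary estimates and states the theorems. Section 3 compares the nonlinear and linear flows. Section 4 obtains exponential decay for large data. Section 5 constructs rapidly decaying flows with localized data, and Section 6 proves the lower bounds.

\begin{Remark}
The integral equations below are of Lyapunov--Perron type, as in Levinson's theorem on asymptotic integration and in \cite{GW}. The convexity estimates follow Agmon and Nirenberg \cite{AN}. The obstruction to localization in Section 5 goes back to \cite{DoS}, and the use of icosahedral symmetry to remove its lowest orders is from \cite{B04}. What we add is a moving spectral threshold, which needs no spectral gap, and distant wave packets, which remove all the higher obstructions.
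\end{Remark}

\section{Preliminaries}

We write $\|\cdot\|$ for the $L^2$ norm and $\PP$ for the Leray projection. Take $w_0=(0,0,1)$ and put
\[
z=(z',z_3)=\big(d_1,d_2,\tfrac12(|d|^2-1)\big).
\]
Near $w_0$ we have $d=(z',\sqrt{1+2z_3-|z'|^2})=w_0+z+O(|z|^2)$. For $U=(u,z)$, system \eqref{LCD} becomes
\begin{equation}\label{eq:U}
U_t+AU=N(U),
\end{equation}
where $AU=(-\Delta u,-\Delta z',-\Delta z_3+\gamma z_3)$ is the operator in \eqref{lin}, and
\begin{gather*}
N_u=-\PP\dv(u\otimes u+\nabla d\odot\nabla d),\\
N_{z'}=-u\cdot\nabla z'-\gamma z_3z',\qquad
N_{z_3}=-u\cdot\nabla z_3-2\gamma z_3^2-|\nabla d|^2 .
\end{gather*}
The operator $A$ is self-adjoint and nonnegative on $\HH=\PP L^2\times H^1$, and it has no eigenvalues.

We use the norms $|f|_s=\int|\xi|^s|\hat f|\,d\xi$ of \cite{LeiLin}, and set
\begin{gather*}
\|U\|_\YY=\|U\|_\HH+|u|_{-1}+|z|_0,\qquad \beta(U)=|u|_1+|z|_1+|z|_2+|z_3|_0,\\
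\|U\|_\XX=\sup_{t\ge0}\|U(t)\|_\YY+\int_0^\infty\beta(U(t))\,dt .
\end{gather*}
By Cauchy--Schwarz, $|z|_{-1}\le C\|U\|_\YY\le C\|U\|_{H^1\times H^2}$. Integrating the Fourier transform in time, we see that solutions of $U_t+AU=F$ satisfy
\begin{equation}\label{est:lin}
\|U\|_\XX\le C\|U(0)\|_\YY+C\int_0^\infty\|F\|_\YY\,dt .
\end{equation}

If $|z|_0$ is small, the power series for $d$ gives $|d|_1\le C|z|_1$, $|d|_2\le C|z|_2$ and $\|\nabla d\|\le C\|\nabla z\|$. Here we used $|z|_1^2\le|z|_0|z|_2$. Each term of $N_u$, $N_z$ and $\nabla N_z$ then has one factor bounded by $\beta(U)$ and one factor bounded in $L^2$ by $\|U\|_\HH$. Moreover
\[
|N_u|_{-1}+|N_z|_0\le C(|u|_0^2+|z|_1^2+|z_3|_0|z|_0),\qquad |u|_0^2\le|u|_{-1}|u|_1 .
\]
Hence
\begin{equation}\label{est:N}
\|N(U)\|_\HH\le C\beta(U)\|U\|_\HH,\qquad \|N(U)\|_\YY\le C\beta(U)\|U\|_\YY .
\end{equation}
These bounds also hold for complex $U$, and $N$ is a convergent power series. By Cauchy's inequality, a quadratic bound for $N$ therefore gives a Lipschitz constant $O(\e)$ on a ball of radius $O(\e)$.

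\begin{Lemma}\label{le:small}
There is $\e_0>0$ such that, if $\|U_0\|_\YY\le\e_0$, then \eqref{eq:U} has a solution with $U(0)=U_0$ and $\|U\|_\XX\le C\|U_0\|_\YY$. It is unique in a fixed ball of $\XX$, and for all $m\ge0$
\begin{gather}
\|D^mU(t)\|_\HH\le C_m(t-s)^{-m/2}\|U(s)\|_\HH\qquad(0\le s<t),\label{smooth}\\
\|D^mU(t)\|_{L^\infty}\le C_mt^{-\frac34-\frac m2},\qquad\|z_3(t)\|_{L^\infty}\le Ct^{-\frac52}\qquad(t\ge1).\label{Linf}
\end{gather}
\end{Lemma}

\begin{proof}
Existence and uniqueness follow by contraction from \eqref{est:lin} and \eqref{est:N}. The same argument applies to $\tilde U(t)=e^{\sqrt t|D|}U(t)$, with $A/2$ in place of $A$. Indeed, the weight $e^{\sqrt t|\xi|}$ is submultiplicative, and
\[
(\sqrt t-\sqrt s)|\xi|-\tfrac12(t-s)|\xi|^2\le\tfrac12 .
\]
The first bound in \eqref{est:N} and Gronwall's inequality give $\|\tilde U(t)\|_\HH\le C\|U_0\|_\HH$. After decreasing $\e_0$ we may restart at any time $s$, which proves \eqref{smooth}. The Gagliardo--Nirenberg inequality gives the first part of \eqref{Linf}. The second part follows from the maximum principle for
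\begin{equation}\label{eq:z3}
(\partial_t+u\cdot\nabla-\Delta)z_3+\gamma(1+2z_3)z_3=-|\nabla d|^2 .\qedhere
\end{equation}
\end{proof}

We also recall the classical estimate for the Dirichlet quotient.

\begin{Lemma}\label{le:quot}
Let $A\ge0$ be self-adjoint on a Hilbert space. Let $f$ be a strong solution of $f'+Af=G$ with $f(0)\ne0$ and
\[
\|G\|\le b(t)(\|A^{1/2}f\|+\|f\|),\qquad b\in L^2(0,\infty).
\]
Then $f$ never vanishes, $q=\|A^{1/2}f\|^2/\|f\|^2$ has a finite limit $q_\infty$, and $t^{-1}\log\|f\|\to-q_\infty$.
\end{Lemma}

\begin{proof}
As long as $f\neq0$, we have $\|f\|^2q'=-2\|(A-q)f\|^2+2\langle(A-q)f,G\rangle$. Thus $q'\le b^2(1+q)$, so $q$ is bounded and convergent. Finally, $(\log\|f\|)'=-q+O(b)$.
\end{proof}

We call a solution of \eqref{LCD} \emph{eventually regular} if, from some time on, it is a solution given by Lemma \ref{le:small}. The solutions in \cite{DQS,DS} are of this kind. By a \emph{Leray solution} of the Navier--Stokes equations we mean a weak solution satisfying the energy inequality from time $0$ and from almost every later time. Every Leray solution is eventually regular, because it becomes small in $H^1$ at one of these times and weak--strong uniqueness applies \cite{Le,Wi}.

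For a nonzero $L^2$ solution $V=(v,e)$ of \eqref{lin}, let $\lambda(V)=-\lim t^{-1}\log\|V(t)\|$. This is the bottom of the support of the spectral measure of $V(0)$. Our main result is the following.

\begin{Theorem}\label{Mthm}
{\rm(i)} Let $(u,d)$ be eventually regular and not eventually equal to $(0,w_0)$. Then there is a nonzero $L^2$ solution $V$ of \eqref{lin} such that
\begin{equation}\label{equiv}
\lim_{t\to\infty}\frac{\|(u,d-w_0)(t)-V(t)\|_{H^m}}{\|V(t)\|_{L^2}}=0\qquad\text{for all }m\ge0 .
\end{equation}

{\rm(ii)} Conversely, for every nonzero $L^2$ solution $V=(v,e)$ of \eqref{lin} there is a global smooth solution of \eqref{LCD} satisfying \eqref{equiv}. One can take $|d_0|=1$ if $\lambda(V)<\gamma$, and $d\equiv w_0$ if $e\equiv0$.
\end{Theorem}

By Plancherel's theorem this determines all laws of energy decay.

\begin{Corollary}
Let $E(t)>0$. There is a Leray solution with $\|u(t)\|^2/E(t)\to1$ if and only if
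\[
E(t)\sim\int_0^\infty e^{-\mu t}g(\mu)\,d\mu\qquad\text{for some }0\le g\in L^1(0,\infty).
\]
For example, the laws $t^{-\alpha}e^{-\lambda t}$ $(\alpha>0,\ \lambda\ge0)$ and $e^{-t^\theta}$ $(0<\theta<1)$ all occur.
\end{Corollary}

The next two theorems concern $d\equiv w_0$. Exponential decay can be reached from any datum by changing only its lowest frequencies.

\begin{Theorem}\label{thm:dense}
There are $c,C>0$ with the following property. Let $u_0\in\PP L^2$, $M=\|u_0\|>0$ and $0<\kappa\le cM^{-2}$. Then there is a Leray solution $u$ such that $\hat u(\xi,0)=\hat u_0(\xi)$ for $|\xi|>\kappa$ and
\[
\|1_{|D|\le\kappa}u(0)\|\le C\kappa^{1/2}M^2,\qquad \|u(t)\|\le2Me^{-\kappa^2t}.
\]
In particular, the data of exponentially decaying Leray solutions are dense in $\PP L^2$.
\end{Theorem}

\begin{Theorem}\label{thm:loc}
{\rm(i)} There is a nonzero global smooth Navier--Stokes flow whose initial velocity is in the Schwartz class and which decays exponentially in every $H^m$.

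{\rm(ii)} For every $n$ there is a nonzero global smooth Navier--Stokes flow with $u_0\in C_c^\infty(\R^3)$ and $\|u(t)\|=O(t^{-n/2})$.
\end{Theorem}

One cannot replace the Schwartz class in (i) by $C_c^\infty$. This follows from a lower bound that needs no genericity assumption.

\begin{Theorem}\label{thm:lower}
Let $(u,d)$ be eventually regular, with $(u,d-w_0)\in C([0,\infty);H^m)$ for all $m$. Assume that $|d_0|=1$, that $(u_0,d_0)\ne(0,w_0)$, and that for some $\kappa>0$
\[
e^{\kappa|x|}\curl u_0\in L^2,\qquad e^{\kappa|x|}(d_0-w_0)\in L^2 .
\]
Then there are an integer $k\ge0$ and $c>0$ such that at least one of $\|u(t)\|$ and $\|d(t)-w_0\|$ is asymptotic to $c\,t^{-\frac34-\frac k2}$.
\end{Theorem}

\begin{Remark}
For nonconstant $d$, eventual regularity is a hypothesis here. In Theorem \ref{thm:loc} the velocity is localized at $t=0$ only. We do not decide whether a nonzero flow in $\R^3$ can stay in the Schwartz class for all time.
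\end{Remark}

\section{Comparison with the linear flow}

In the next two statements $A\ge0$ is any self-adjoint operator on a Hilbert space. Let $\rho>0$ be nonincreasing and log-convex on $[0,\infty)$. Put $\Lambda=-\rho'/\rho$, using the right derivative, and assume $\Lambda(0)<\infty$. By convexity,
\begin{equation}\label{tangent}
\rho(s)e^{-(t-s)\Lambda(s)}\le\rho(t)\qquad\text{for all }s,t\ge0 .
\end{equation}
Let $P(s)=1_{A\le\Lambda(s)}$, and define
\[
\mathcal GF(t)=\int_0^te^{-(t-s)A}(1-P(s))F(s)\,ds-\int_t^\infty e^{(s-t)A}P(s)F(s)\,ds .
\]

\begin{Lemma}\label{le:G}
Suppose that $K=\int_0^\infty\|F\|/\rho\,ds<\infty$. Then $\|\mathcal GF(t)\|\le K\rho(t)$ and $\|\mathcal GF(t)\|=o(\rho(t))$. Moreover
\begin{equation}\label{Gdata}
\mathcal GF(t)=\int_0^te^{-(t-s)A}F\,ds-e^{-tA}b,\qquad b=P(0)b,\quad\|b\|\le K\rho(0).
\end{equation}
\end{Lemma}

\begin{proof}
Both integrands in $\mathcal GF$ have norm at most $e^{-(t-s)\Lambda(s)}\|F(s)\|$. By \eqref{tangent}, this is at most $\rho(t)\|F(s)\|/\rho(s)$. For $t>s$, the norm of the integrand divided by $\rho(t)$ is at most
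\[
\rho(s)^{-1}\big\|e^{-(t-s)(A-\Lambda(s))}1_{A>\Lambda(s)}F(s)\big\|.
\]
For fixed $s$ this tends to zero as $t\to\infty$, by the spectral theorem. Dominated convergence gives $\mathcal GF=o(\rho)$. For \eqref{Gdata}, take $b=\int_0^\infty e^{sA}P(s)F(s)\,ds$ and recall that $\Lambda$ is nonincreasing.
\end{proof}

For $a\neq0$, let $\lambda$ be the bottom of the support of its spectral measure, and put $a_\delta=1_{A\le\lambda+\delta}\,a$. For every $\delta>0$ we have $a_\delta\ne0$ and
\begin{equation}\label{shell}
\|(1+A)^me^{-tA}(a-a_\delta)\|=O(e^{-(\lambda+\delta)t})=o(\|e^{-tA}a\|).
\end{equation}

\begin{Proposition}\label{pr:abs}
Let $U$ be a mild solution of $U'+AU=F$ on a half-line, with $\|F\|\le\beta(t)\|U\|$ and $\beta\in L^1$. If $U$ is not eventually zero, there is $a\ne0$ with bounded spectral support such that $\|U(t)-e^{-tA}a\|=o(\|U(t)\|)$.
\end{Proposition}

\begin{proof}
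Since $e^{-tA}a_\delta$ is defined for all real $t$, \eqref{shell} allows us to shift the origin of time. We may thus assume $\int_{-1}^\infty\beta\le\frac12$. By Gronwall's inequality, $y=\|U\|$ is bounded and positive.

Let $-1\le t_1\le t\le t_2$ and $\mu\in\R$. Write Duhamel's formula forward from $t_1$ for $1_{A>\mu}U$, and backward from $t_2$ for $1_{A\le\mu}U$. This gives
\[
e^{\mu t}y(t)\le e^{\mu t_1}y(t_1)+e^{\mu t_2}y(t_2)+\tfrac12\max_{t_1\le s\le t_2}e^{\mu s}y(s).
\]
Absorb the last term, and choose $\mu$ to make the two endpoint terms equal. Then
\[
y\big((1-\theta)t_1+\theta t_2\big)\le4\,y(t_1)^{1-\theta}y(t_2)^\theta,\qquad0\le\theta\le1 .
\]
Let $\log\rho$ be the convex envelope of $\log y$ on $[-1,\infty)$. The last inequality says that $\rho\le y\le4\rho$. Being log-convex and bounded, $\rho$ is nonincreasing, and $\Lambda(0)<\infty$. Also $\|F\|/\rho\le4\beta$. Lemma \ref{le:G} gives
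\[
U(t)-e^{-tA}(U(0)+b)=\mathcal GF(t)=o(y(t)).
\]
In particular $U(0)+b\ne0$. We truncate this vector by \eqref{shell}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Mthm}]
We first obtain in both cases
\begin{equation}\label{equivH}
\|U(t)-e^{-tA}a\|_\HH=o(\rho(t)),\qquad\rho(t)=\|e^{-tA}a\|_\HH,
\end{equation}
where $a$ has bounded spectral support. In case (i) this follows from \eqref{est:N}, Lemma \ref{le:small} and Proposition \ref{pr:abs}.

In case (ii), by \eqref{shell} we may replace $V(0)$ by $a=V(0)_\delta$ with $\delta\le1$. As $A$ has no eigenvalues, $\e=\|a\|_\HH\to0$ when $\delta\to0$. The function $\rho$ in \eqref{equivH} is log-convex, with $\Lambda(0)\le\lambda+\delta$. We solve
\[
U=e^{-tA}a+\mathcal GN(U)
\]
in the norm
\[
\|U\|_*=\|U\|_\XX+\e\sup_{t\ge0}\|U(t)\|_\HH/\rho(t).
\]
On the range of $1_{A\le\lambda+1}$ we have $\|\cdot\|_\YY\le C\|\cdot\|_\HH$. Therefore \eqref{est:lin}, \eqref{est:N} and Lemma \ref{le:G} give $\|e^{-tA}a\|_*\le C\e$ and
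\[
\|\mathcal GN(U)\|_*\le C\int_0^\infty\Big(\|N(U)\|_\YY+\frac{\e}{\rho}\|N(U)\|_\HH\Big)dt\le C\|U\|_*^2 ,
\]
with $C$ independent of $\delta$. For small $\delta$ the contraction principle gives a fixed point. By \eqref{Gdata} it is the solution of Lemma \ref{le:small} with the band-limited datum $a-b$, so it is smooth. Lemma \ref{le:G} gives \eqref{equivH}.

If $\lambda+\delta<\gamma$, the $z_3$ components of $a$ and $b$ vanish, so $|d_0|=1$. If $e\equiv0$, the iteration keeps $z=0$.

It remains to pass from \eqref{equivH} to \eqref{equiv}. Since $\rho(t-1)\le C\rho(t)$, estimate \eqref{smooth} shows that $U(t)$ is $O(\rho(t))$ in every $H^m$. The same holds for $e^{-tA}a$, so by interpolation their difference is $o(\rho)$ in every $H^m$. Finally,
\[
\|d-w_0-z\|_{H^m}\le C_m\|z\|_{L^\infty}\|z\|_{H^m}=o(\rho),
\]
and $\rho$ is comparable to $\|V\|$.
\end{proof}

\section{Exponential decay for large data}

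We use Fourier splitting \cite{S85}, but we solve for the low frequencies backward from $t=\infty$.

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Let $P=1_{|D|\le\kappa}$, and let $J$ be a standard mollifier. Let $Z$ be the space of divergence-free fields with norm $\|v\|_Z=\operatorname{ess\,sup}e^{\kappa^2t}\|v(t)\|$. Given $v$ with $\|v\|_Z\le2M$, we seek $u=p+q$, with $p=Pu$, solving the linear problem
\begin{gather*}
q_t-\Delta q+(1-P)\PP\big(Jv\cdot\nabla(p+q)\big)=0,\qquad q(0)=(1-P)u_0,\\
p(t)=\int_t^\infty e^{(t-s)\Delta}P\,\PP\big(Jv\cdot\nabla(p+q)\big)\,ds .
\end{gather*}
For given $p=Pp\in Z$, the first equation has a unique energy solution $q$. Bernstein's inequalities read
\[
\|\nabla p\|_{L^\infty}\le C\kappa^{5/2}\|p\|,\qquad\|P\dv T\|\le C\kappa^{5/2}\|T\|_{L^1}.
\]
As $\int(Jv\cdot\nabla q)\cdot q=0$, we obtain $\frac d{dt}\|q\|+\kappa^2\|q\|\le C\kappa^{5/2}\|v\|\|p\|$. Denote by $\tilde p$ the right side of the second equation. Integration in time yields
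\[
\|q\|_Z\le M+\theta\|p\|_Z,\qquad\|\tilde p\|_Z\le\theta\|p+q\|_Z,\qquad\theta=C\kappa^{1/2}M .
\]
If $\theta\le\frac14$, the affine map $p\mapsto\tilde p$ is a contraction. Hence the linear problem has a unique solution $u\in Z$, and it satisfies $\|u\|_Z\le2M$ and $\|p\|_Z\le2\theta M$.

This $u$ solves $u_t-\Delta u+\PP(Jv\cdot\nabla u)=0$. Uniformly in $v$, it is therefore bounded in $L^2H^1$, with $u_t$ bounded in $L^2H^{-1}$. If $v_n\to v$ weakly-$*$ in $Z$, the solutions $u_n$ are precompact in $L^2_{loc}$ by the Aubin--Lions lemma. Every limit solves the linear problem for $v$. By uniqueness, $v\mapsto u$ is weak-$*$ continuous on the ball of radius $2M$. The Schauder--Tychonoff theorem gives a fixed point. It solves Leray's regularized equations and has all the stated bounds.

Now let $J$ tend to the identity. The fields $p(0)$ are bounded in $L^2$ and band-limited, so along a subsequence the data converge in $L^2_{loc}$. Leray's compactness argument gives a weak solution with the same bounds, which satisfies the local energy inequality up to $t=0$; see \cite{Le,LR}. On bounded time intervals $u\in L^3$ and $\pi\in L^{3/2}$. Letting the spatial cutoff tend to $1$ therefore gives the energy inequality from time $0$ and from almost every later time.
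\end{proof}

\section{Rapid decay from localized data}

In this section $d\equiv w_0$. We use the impulse formulation of Kuz'min and Oseledets,
\begin{equation}\label{imp}
v_t-\Delta v=B(v,v),\qquad B(f,g)=\PP f\times\curl g .
\end{equation}
If $v$ solves \eqref{imp}, then $u=\PP v$ solves the Navier--Stokes equations. Unlike $u$, the field $v$ keeps its spatial decay.

The letter $H$ will denote a homogeneous harmonic polynomial. Every polynomial is the sum of a harmonic polynomial and a multiple of $|\xi|^2$, and these two spaces are orthogonal for the pairing $p(\partial)q(0)$. Hence, for a Schwartz field $b$,
\begin{equation}\label{fischer}
\begin{gathered}
\text{if }\textstyle\int b\cdot\nabla H=0\text{ whenever }\deg H\le n,\text{ then the Taylor polynomial}\\
\text{of degree $n$ of }\xi\cdot\hat b(\xi)\text{ at $0$ is divisible by }|\xi|^2 .
\end{gathered}
\end{equation}
If this holds for all $n$, then $\xi\cdot\hat b/|\xi|^2$ is smooth, and $\PP b$ is a Schwartz field.

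Let $\mathcal A$ be the space of real divergence-free Schwartz fields with Fourier support in $2\le|\xi|\le3$. Put $[a]_m=\|(1+|x|)^ma\|$; these norms define the Schwartz topology on $\mathcal A$. Fix a smooth radial $\chi$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|^2\ge\frac54$, and set
\[
\KK F(t)=\int_0^te^{(t-s)\Delta}(1-\chi(D))F\,ds-\int_t^\infty e^{(t-s)\Delta}\chi(D)F\,ds .
\]
For real $m\ge0$ let $\varpi_m=(1+\delta_m|x|)^m$, and define
\[
\|v\|_m=\sup_te^{\frac34t}\sum_{|\alpha|\le2}\|\varpi_m\partial^\alpha v\|,\qquad
\|F\|_m'=\sup_te^{\frac32t}\sum_{|\alpha|\le1}\|\varpi_m\partial^\alpha F\| .
\]
We can choose $\delta_m>0$ so that, with $C_0$ independent of $m$,
\begin{equation}\label{tame}
\|\KK F\|_m\le C_0\|F\|_m',\qquad\|B(f,g)\|_m'\le C_0\|f\|_0\|g\|_m .
\end{equation}
Indeed, in $L^1((1+|x|)^mdx)$, the kernel of $e^{t\Delta}(1-\chi(D))$ and its gradient are $O(t^{-1/2}e^{-7t/8})$, and those of $e^{-t\Delta}\chi(D)$ are $O(e^{11t/8})$. Young's inequality thus bounds $\KK$. By dominated convergence, this bound tends to the unweighted one as $\delta_m\to0$. The second estimate follows from $H^2\subset L^\infty$ and $H^1\subset L^4$ when $m\delta_m\le1$.

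By \eqref{tame} there is $\e_1>0$ such that, for $a\in\mathcal A$ with $\|a\|\le\e_1$, the equation
\begin{equation}\label{LP}
v=e^{t\Delta}a+\KK B(v,v)
\end{equation}
has a unique solution with $C_0^2\|v\|_0\le\frac14$. It solves \eqref{imp}. Applying \eqref{tame} again, we get for all $m$
\begin{equation}\label{lip}
\|v\|_m\le C_m[a]_m,\qquad\|\tilde v-v\|_m\le C_m(1+[a]_m)[\tilde a-a]_m ,
\end{equation}
where $\tilde v$ corresponds to $\tilde a$. Define
\[
I_H(F)=\int_0^\infty\!\!\int F\cdot\nabla H\,dx\,dt,\qquad\MM_H(a)=I_H(B(v,v)).
\]
We have $v(0)=a+b$, where $b$ is a Schwartz field with Fourier support in $|\xi|^2\le\frac54$. Convolution with a radial kernel of integral one fixes harmonic polynomials, so
\begin{equation}\label{bM}
\int b\cdot\nabla H=-\MM_H(a).
\end{equation}
Our task is to find $a\ne0$ with $\MM_H(a)=0$ for all $H$. After an integration by parts, the quadratic part of $\MM_H$ is
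\[
\QQ_H(a)=I_H\big(B(e^{t\Delta}a,e^{t\Delta}a)\big)=\int_0^\infty\!\!\int e^{t\Delta}a\otimes e^{t\Delta}a:\nabla^2H .
\]
Put $S(a)=\int_0^\infty\!\int e^{t\Delta}a\otimes e^{t\Delta}a$. The next lemma says that small distant packets change the moments of one degree and leave the lower ones almost unchanged.

\begin{Lemma}\label{le:packet}
Let $\ell\ge6$, and let $y_1,\dots,y_J$ be distinct unit vectors. Let $a,c_1,\dots,c_J$ range over a bounded subset of $\mathcal A$, with $\|a\|\le\e_1/2$. Set
\[
c=\e\sum_jc_j(\cdot-Ry_j),\qquad\e=R^{-(\ell-2)/2}.
\]
Then, uniformly as $R\to\infty$,
\[
\MM_H(a+c)-\MM_H(a)\to
\begin{cases}0,&\deg H<\ell,\\ \sum_jS(c_j):\nabla^2H(y_j),&\deg H=\ell .\end{cases}
\]
The same holds for $\QQ_H$.
\end{Lemma}

\begin{proof}
Translating each packet to the origin shows that $\QQ_H(c)$ has the stated limit. Indeed, the cross terms between different packets are $O(R^{-\infty})$. So are the cross terms between $a$ and $c$, which proves the assertion for $\QQ_H$.

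Let $v$ and $v+r$ solve \eqref{LP} for $a$ and $a+c$. Put
\[
h=e^{t\Delta}c,\qquad Q=B(r,r),\qquad\LL f=B(v,f)+B(f,v).
\]
By \eqref{tame} and \eqref{lip},
\begin{equation}\label{size}
\|h\|_m+\|r\|_m\le C_m\e R^m,\qquad\|Q\|_m'\le C_m\e^2R^m .
\end{equation}
Split $\LL=\LL_0+\LL_1$, where $\LL_0f=B(\chi(2\ell D)v,f)$. The field $\PP\chi(2\ell D)v$ and its derivatives are $O(e^{-3t/4}(1+|x|)^{-3})$. The fields $\PP(1-\chi(2\ell D))v$ and $\curl v$ admit every polynomial weight. Hence
\begin{equation}\label{gain}
\|\LL_0f\|'_{m+3}\le C_m\|f\|_m,\quad\|\LL_1f\|_m'\le C_m\|f\|_0,\quad\|\LL h\|_m'\le C_m\e R^{m-3}.
\end{equation}
For the last bound we used that $\PP h=h$ decays rapidly away from the points $Ry_j$.

The operator $\RR=(1-\KK\LL)^{-1}$ is bounded in each norm $\|\cdot\|_m$. For $m=0$ this is a Neumann series. For $m>0$, the operator $\KK B(v,\cdot)$ has norm at most $\frac14$, while $\|B(f,v)\|'_m\le C_m\|f\|_0$. We have $r=\RR h+\RR\KK Q$, and so
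\[
\MM_H(a+c)-\MM_H(a)=I_H(\LL\RR h)+I_H(\LL\RR\KK Q)+I_H(Q)\equiv I+II+III .
\]
For $\deg H\le\ell$, Cauchy--Schwarz gives
\begin{equation}\label{IH}
|I_H(F)|\le C\|F\|'_{\ell+3/4},\qquad|I_H(B(f,g))|\le C\|f\|_0\|g\|_{\ell-1}.
\end{equation}

For $I$, let $h_j=(\KK\LL_0)^jh$ and $\sigma=\sum_{j<\ell}h_j$. Then $\RR h=\sigma+\RR(h_\ell+\KK\LL_1\sigma)$, so that
\[
\LL\RR h=\LL_0\sigma+\LL_1\sigma+\LL\RR(h_\ell+\KK\LL_1\sigma).
\]
Each application of $\LL_0$ moves frequencies by less than $1/\ell$. Thus $\LL_0\sigma$ has Fourier support in $|\xi|\ge1$, and $I_H(\LL_0\sigma)=0$. By \eqref{gain}, the other two terms are bounded by $C\|h\|_0$ in the norm $\|\cdot\|'_{3\ell}$. Hence $|I|\le C\e$.

For $II$, estimates \eqref{size}--\eqref{IH} give
\[
|II|\le C\|Q\|'_{\ell-9/4}\le C\e^2R^{\ell-9/4}=CR^{-1/4}.
\]

For $III$, note that $r-h=\RR\KK(\LL h+Q)$ and that $\e\le R^{-2}$. Thus $\|r-h\|_m\le C_m\e R^{m-2}$. By \eqref{IH},
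\[
|III-\QQ_H(c)|\le C\e^2R^{\ell-3}=CR^{-1}.\qedhere
\]
\end{proof}

Let $\Gamma\subset SO(3)$ be the icosahedral group. Call a field \emph{symmetric} if $a(gx)=ga(x)$ for all $g\in\Gamma$. For symmetric $a$, the values $\MM_H(a)$ and $\QQ_H(a)$ do not change when $H$ is averaged over $\Gamma$. There is no nonzero invariant harmonic polynomial of degree $1,\dots,5$; see \cite{B04}. So only invariant $H$ of degree $\ell\ge6$ matter. Let $E_\ell$ be the dual of the space of invariant harmonic polynomials of degree $\ell$, with a Euclidean norm. We regard $\MM_\ell(a)$ and $\QQ_\ell(a)$ as elements of $E_\ell$.

Fix a symmetric $a_5\in\mathcal A$ with $0<\|a_5\|\le\e_1/4$. Such a field is obtained by summing the rotations of a field whose Fourier support lies near a generic pair $\pm\xi_0$.

\begin{Lemma}\label{le:family}
Let $\NN$ be $\MM$ or $\QQ$. There are closed balls $K_\ell\subset E_\ell$ about $0$, of radii $r_\ell$, and continuous maps $a_n$ from $K_6\times\dots\times K_n$ to the symmetric fields in $\mathcal A$, such that for $n\ge6$
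\[
[a_n-a_{n-1}]_{n/4}\le2^{-n}\|a_5\|,\qquad|\NN_\ell(a_n(p))-p_\ell|\le r_\ell-\tfrac12\quad(6\le\ell\le n).
\]
\end{Lemma}

\begin{proof}
The functionals $H\mapsto S(c):\nabla^2H(y)$, with $c\in\mathcal A$ and $|y|=1$, generate $E_n$ as a convex cone. Otherwise some invariant $H\ne0$ makes all of them nonnegative. Take $c\ne0$ with zero third component, so that $S(c)$ is not scalar, and rotate $c$ by $g\in SO(3)$. The average of $gS(c)g^T:\nabla^2H(y)$ over $g$ is zero, since $H$ is harmonic. Hence this expression vanishes for all $g$. As $SO(3)$ acts irreducibly on traceless symmetric matrices, $\nabla^2H(y)=0$ for all $y$, a contradiction.

Choose finitely many of these functionals $\phi_j$, given by pairs $(c_j,y_j)$, which generate $E_n$ as a cone. After a small perturbation, the points $gy_j$, $g\in\Gamma$, are all distinct. There are $\theta_j>0$ with $\sum\theta_j\phi_j=0$, and linear forms $l_j$ with $\sum l_j(p)\phi_j=p$. For large $C$, the continuous functions $s_j(p)=l_j(p)+C|p|\theta_j$ are nonnegative, and $\sum s_j(p)\phi_j=p$.

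Given $a_{n-1}$, put $r_n=1+\max|\NN_n(a_{n-1})|$ and
\[
a_n=a_{n-1}+R^{-\frac{n-2}2}\sum_j\sum_{g\in\Gamma}\Big(\frac{s_j(p_n)}{|\Gamma|}\Big)^{1/2}g\,c_j(g^{-1}x-Ry_j).
\]
The sum is empty if $E_n=0$. Since $n/4<(n-2)/2$, the first assertion holds for large $R$. By Lemma \ref{le:packet} we can also arrange that
\[
|\NN_\ell(a_n)-\NN_\ell(a_{n-1})-\delta_{\ell n}p_n|\le2^{-n},\qquad6\le\ell\le n .
\]
Summing these inequalities over the stages $\ell,\dots,n$ gives the second assertion.
\end{proof}

For part (ii) of the theorem, and again in Section 6, we use similarity variables as in \cite{GW}. The operator
\[
A_0=-\Delta-\tfrac12y\cdot\nabla-\tfrac32\qquad\text{on }\ \mathcal W=L^2(e^{|y|^2/4}dy)
\]
is self-adjoint, and $\langle A_0W,W\rangle=\|\nabla W\|_{\mathcal W}^2-\frac32\|W\|_{\mathcal W}^2$. Its eigenfunctions $\partial^\alpha e^{-|y|^2/4}$ are complete, with eigenvalues $|\alpha|/2$.

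\begin{proof}[Proof of Theorem \ref{thm:loc}]
(i) Take $\NN=\MM$ in Lemma \ref{le:family}. The map $p\mapsto(p_\ell-\MM_\ell(a_n(p)))_\ell$ sends $K_6\times\dots\times K_n$ into itself. By Brouwer's theorem there is $p^n$ with $\MM_\ell(a_n(p^n))=0$ for $\ell\le n$. Along a subsequence every coordinate of $p^n$ converges. By the first bound in the lemma, $a_n(p^n)$ then converges in $\mathcal A$ to some $a$ with $\|a-a_5\|\le\frac12\|a_5\|$.

By \eqref{lip}, $\MM_H(a)=0$ for every $H$. By \eqref{bM} and \eqref{fischer}, $u_0=a+\PP b$ is a Schwartz field. It is nonzero, since $a$ and $b$ have disjoint Fourier supports. The solution $u=\PP v$ satisfies $\|u(t)\|_{H^2}\le Ce^{-3t/4}$. It is therefore smooth, and \eqref{smooth} gives the same decay in every $H^m$.

(ii) Let $n\ge5$, and take $\NN=\QQ$. Write $a_{n+1}(p)=\Delta^n\curl\psi(p)$ with $\psi(p)\in\mathcal A$ symmetric, and multiply $\psi(p)$ by a radial cutoff of large radius. For $\deg H\le n+1$, the form $\QQ_H(\Delta^n\curl\psi)$ is continuous in the Schwartz topology of $\psi$. We thus get a continuous family of nonzero symmetric divergence-free fields $a(p)\in C_c^\infty$, whose moments of order at most $n$ vanish, such that
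\begin{equation}\label{slack}
|\QQ_\ell(a(p))-p_\ell|\le r_\ell-\tfrac14,\qquad6\le\ell\le n+1 .
\end{equation}

Let $\Pi=1_{A_0\le n/2}$. Knowing $\Pi W$ is equivalent to knowing the moments of $W$ of order at most $n$, so $\Pi a(p)=0$. Fix a radial $\varphi\in C_c^\infty$ with $\int\varphi=1$. Let $\mathcal E$ consist of the fields $q(\partial)\varphi$, where $q$ is a vector polynomial of degree at most $n$. Then $\Pi$ maps $\mathcal E$ bijectively onto the range of $\Pi$.

Put $v=(1+t)^{-3/2}W(x/\sqrt{1+t},\tau)$ with $\tau=\log(1+t)$. Equation \eqref{imp} becomes
\[
W_\tau+A_0W=\Phi,\qquad\Phi=e^{-\tau}B(W,W).
\]
We solve it with $W(0)=\e a(p)+b$, where $b\in\mathcal E$ is determined by
\[
\Pi b=-\int_0^\infty e^{sA_0}\Pi\Phi(s)\,ds .
\]
This means that $\Pi W$ is integrated backward from infinity, and $(1-\Pi)W$ forward from $0$. The space $\mathcal D=D((1+A_0)^{7/8})$ embeds in $H^{7/4}$, so
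\[
\|B(f,g)\|_{\mathcal W}\le C\|\PP f\|_{L^\infty}\|\nabla g\|_{\mathcal W}\le C\|f\|_{\mathcal D}\|g\|_{\mathcal D}.
\]
The number $\mu=\frac n2+\frac14$ lies in a spectral gap of $A_0$. For small $\e$ the problem is therefore a contraction in the norm $\sup e^{\mu\tau}\|W\|_{\mathcal D}$. Its solution is symmetric, depends continuously on $p$, and equals $\e e^{-\tau A_0}a(p)+O(\e^2)$ in that norm. In particular $b=O(\e^2)$ and $\|v(t)\|=O(t^{-n/2})$.

For $\deg H\le n+1$ we have $\int v(t)\cdot\nabla H\to0$. Testing \eqref{imp} with $\nabla H$ thus gives
\[
-\e^{-2}\int b\cdot\nabla H=\e^{-2}I_H(B(v,v))=\QQ_H(a(p))+O(\e).
\]
By \eqref{slack} and Brouwer's theorem, for small $\e$ there is $p$ for which all these moments of $b=q(\partial)\varphi$ vanish. By \eqref{fischer} and $\hat\varphi(0)\ne0$, the polynomial $\xi\cdot q(i\xi)$ is divisible by $|\xi|^2$. Hence $\PP b$ is again a differential operator applied to $\varphi$. So $u_0=\e a(p)+\PP b$ is nonzero and lies in $C_c^\infty$, and $u=\PP v$ is the required flow.
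\end{proof}

\section{Lower bounds for localized data}

Let $f\in C([0,\infty);H^m)$, for all $m$, solve the linear system
\begin{equation}\label{eq:f}
f_t+u\cdot\nabla f-\Delta f=\mathcal Vf+F,\qquad\dv u=0 .
\end{equation}
Throughout this section we assume, for some $\kappa_0,\sigma>0$, that $e^{\kappa_0|x|}f(0)\in L^2$ and
\begin{equation}\label{coef}
(1+t)^{\frac34}\|u\|_{L^\infty}+(1+t)^{\frac54}\|\mathcal V\|_{L^\infty}+e^{2\sigma t}\|e^{\kappa_0|x|}F\|\le C .
\end{equation}
For $\phi=e^{\kappa|x|}$ with $0<\kappa\le\kappa_0$, the energy estimate reads
\[
\tfrac12\tfrac d{dt}\|\phi f\|^2+\|\nabla(\phi f)\|^2\le(\kappa^2+\kappa\|u\|_{L^\infty}+\|\mathcal V\|_{L^\infty})\|\phi f\|^2+\|\phi F\|\|\phi f\|.
\]
It is justified by truncating $\phi$, and it gives
\begin{equation}\label{weight}
\|e^{\kappa|x|}f(t)\|^2+\int_t^{t+1}\|e^{\kappa|x|}\nabla f\|^2\,ds\le e^{2\kappa^2t+o(t)} .
\end{equation}

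\begin{Lemma}\label{le:dich}
Either $\|f(t)\|$ decays exponentially, or there is an eigenfunction $\psi$ of $A_0$, with eigenvalue $k/2$, such that
\[
t^{\frac{3+k}2}f(\sqrt t\,\cdot,t)\to\psi\qquad\text{in }L^2\cap L^{6/5}.
\]
\end{Lemma}

\begin{proof}
Apply Lemma \ref{le:quot} to the pair $(f,e^{-\sigma t})$ and the operator $(-\Delta)\oplus\sigma$. It shows that either $f$ decays exponentially or $\|f(t)\|\ge e^{-o(t)}$. Assume the latter.

Let $\kappa=\kappa_0$. Let $\zeta$ be a smooth function of $|x|/t$, equal to $1$ for $|x|\le2\kappa t$ and to $0$ for $|x|\ge3\kappa t$. By \eqref{weight}, $(1-\zeta)f$ is exponentially small in $L^2\cap L^{6/5}$. The function $\zeta f$ solves \eqref{eq:f} with $F$ replaced by
\[
\tilde F=\zeta F+f(\partial_t+u\cdot\nabla-\Delta)\zeta-2\nabla\zeta\cdot\nabla f .
\]
On the support of $\zeta$ we have $|x|^2/8t\le\kappa|x|$. On the support of its derivatives,
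\[
\frac{|x|^2}{8t}-\kappa|x|+\kappa^2t\le-\frac{\kappa^2t}2 .
\]
So by \eqref{coef} and \eqref{weight}, $\int_t^{t+1}\|e^{|x|^2/8s}\tilde F(s)\|^2ds$ is exponentially small.

Put $W(y,\tau)=t^{3/2}(\zeta f)(\sqrt t\,y,t)$ with $\tau=\log t$. Then $\|W\|_{\mathcal W}\ge e^{-o(t)}$. The rescaled coefficients $\sqrt t\,u$ and $t\mathcal V$ are $O(e^{-\tau/4})$. For large $\tau$ we conclude that
\[
\|W_\tau+A_0W\|_{\mathcal W}\le b(\tau)\big(\|A_0^{1/2}W\|_{\mathcal W}+\|W\|_{\mathcal W}\big),\qquad b\in L^1\cap L^2 .
\]
By Lemma \ref{le:quot}, the right side is at most $Cb\|W\|_{\mathcal W}$. Proposition \ref{pr:abs} now applies. Since the spectrum of $A_0$ is discrete, $e^{k\tau/2}W$ converges to an eigenfunction for some $k$.
\end{proof}

\begin{Lemma}\label{le:liou}
Suppose that $F=0$, and that $\|f\|$, $\|u\|_{L^\infty}$ and $\|\mathcal V\|_{L^\infty}$ all decay exponentially. Then $f\equiv0$.
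\end{Lemma}

\begin{proof}
Suppose not. By Lemma \ref{le:quot}, $\|\nabla f\|\le C\|f\|$ and $\|f(t)\|=e^{-\lambda t+o(t)}$, with $0<\lambda<\infty$. Let $G=\mathcal Vf-\dv(u\otimes f)$. Interpolating with \eqref{weight}, we find $\kappa,\theta>0$ such that
\[
\|G\|+\big\|e^{\kappa|x|}(|\mathcal Vf|+|u||f|)\big\|_{L^1}\le Ce^{-(\lambda+2\theta)t}.
\]
Therefore
\[
\lim_{t\to\infty}e^{t|\xi|^2}\hat f(\xi,t)=\hat f(\xi,0)+\int_0^\infty e^{s|\xi|^2}\hat G(\xi,s)\,ds
\]
is real analytic in the ball $|\xi|^2<\lambda+2\theta$. It vanishes for $|\xi|^2<\lambda$, by the decay of $f$, and hence in the whole ball. Thus
\[
\hat f(\xi,t)=-\int_t^\infty e^{(s-t)|\xi|^2}\hat G(\xi,s)\,ds\qquad\text{for }|\xi|^2\le\lambda+\theta .
\]
Using the forward Duhamel formula for the other frequencies, we get $\|f(t)\|\le Ce^{-(\lambda+\theta)t}$. This contradicts the definition of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
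The field $f=z'=(d_1,d_2)$ solves \eqref{eq:f} with $\mathcal V=-\gamma z_3$ and $F=0$. Condition \eqref{coef} holds by \eqref{Linf}, and Lemma \ref{le:quot} gives $\|\nabla z'\|\le C\|z'\|$. For large $t$ we have $|\nabla d|\le C|\nabla z|$. Multiplying \eqref{eq:z3} by $z_3$, we then obtain
\begin{equation}\label{slave}
\tfrac d{dt}\|z_3\|^2+\gamma\|z_3\|^2\le C\|\nabla z'\|_{L^\infty}^2\|z'\|^2 .
\end{equation}
If the second alternative of Lemma \ref{le:dich} holds for $z'$, then $\|z'\|\sim c\,t^{-3/4-k/2}$. By \eqref{slave}, $\|z_3\|=o(\|z'\|)$, so $\|d-w_0\|\sim\|z'\|$ and we are done.

Otherwise $z'$ decays exponentially in $L^2$, and by \eqref{slave} so does $d-w_0$. By interpolation, $d-w_0$ decays exponentially in every $H^m$. Since
\[
|(\partial_t+u\cdot\nabla-\Delta)(d-w_0)|\le C|d-w_0|,
\]
the weighted energy estimate shows that $\|e^{\kappa|x|}(d-w_0)\|$ grows at most exponentially. Interpolating again, $\|e^{\kappa_0|x|}\nabla d\|$ decays exponentially for small $\kappa_0$. Hence $\omega=\curl u$ satisfies \eqref{eq:f} and \eqref{coef}, with
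\[
\mathcal V\omega=\omega\cdot\nabla u,\qquad F=\sum_j\nabla d_j\times\nabla\Delta d_j .
\]

Suppose the second alternative of Lemma \ref{le:dich} holds for $\omega$. Then $\psi$ is divergence-free, so $k\ge1$. Since $\|u\|=\|\omega\|_{\dot H^{-1}}$ and $L^{6/5}\subset\dot H^{-1}$, we get $\|u\|\sim c\,t^{-3/4-(k-1)/2}$, as required.

In the remaining case $\omega$ decays exponentially. By the Gagliardo--Nirenberg inequality, so do $\|u\|_{L^\infty}$ and $\|\nabla u\|_{L^\infty}$. Lemma \ref{le:liou} gives $z'\equiv0$. As $d_0$ is continuous, of unit length, and tends to $w_0$, it follows that $d_0=w_0$. Hence $d\equiv w_0$ and $F=0$. Lemma \ref{le:liou} now gives $\omega\equiv0$, contrary to our assumption on the data.
\end{proof}

\end{document}
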